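\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Manin's conjecture for a quadric bundle]{A short proof of Manin's
conjecture for a quadric bundle in $\PP^3\times\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Browning and
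Heath-Brown that the hypersurface $x_1y_1^2+\dots+x_4y_4^2=0$ in
$\PP^3\times\PP^3$ satisfies the Manin--Peyre conjecture outside a thin set.
The proof uses the classical circle method and an elementary estimate for an
absolute third moment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the rational points on the smooth hypersurface
$V\subset\PP^3\times\PP^3$ given by
\[F(\x;\y)=x_1y_1^2+\dots+x_4y_4^2=0.\]
A point of $V(\QQ)$ represented by primitive vectors $\x,\y\in\ZZ^4$ has
anticanonical height $|\x|^3|\y|^2$, where $|\cdot|$ is the sup-norm. For
$\Omega\subset V(\QQ)$ let $N(\Omega,B)$ be the number of points of $\Omega$ of
height at most $B$. The conjecture of Manin \cite{FMT} and Peyre \cite{Pey}
predicts growth of order $B\log B$, with a specific constant, once accumulating
points have been discarded. Put $\Delta(\x)=x_1x_2x_3x_4$. A quadric fibre with
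$\Delta(\x)=0$ may contain $\gg B^{3/2}$ points, and a fibre isomorphic to
$\PP^1\times\PP^1$ contains $\gg B\log B$. One therefore discards the thin set
\[T=\{([\x],[\y])\in V(\QQ):\Delta(\x)=\square\},\]
where zero counts as a square. We shall give a new proof of the following result
of Browning and Heath-Brown \cite[Thm.~1.1]{BHB}.

\begin{theorem}\label{t:main}
Let $\Omega=V(\QQ)\setminus T$. Then $N(\Omega,B)\sim cB\log B$ as
$B\to\infty$, where
\[c=\frac{\tau_\infty}{4\zeta(3)\zeta(4)},\qquad
\tau_\infty=\int_{-\infty}^\infty\int_{[-1,1]^8}e(-\theta F(\x;\y))
\dd\x\dd\y\dd\theta.\]
The integral over $\theta$ converges absolutely, and $c$ is Peyre's constant for
$V$.
\end{theorem}

The proof in \cite{BHB} counts lattice points on the planes when $|\x|$ exceeds
$|\y|^{2/3}$, and applies the smooth $\delta$-method \cite{HB} to the individual
quadrics when $|\x|$ is smaller by a power. The resulting singular series are
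averaged using Burgess' bound and the large sieve for real characters. The ranges
left over need an upper bound of the exact order of magnitude, which rests on the
companion paper \cite{quad}. We know of no other proof of the theorem. The method
has been adapted to related varieties by Bonolis, Browning and Huang \cite{BBH}
and by Wang \cite{Wang}, and Browning and Verzobio \cite{BV} have obtained the
upper bound $O(B^{1+\ve})$ uniformly over diagonal twists of $V$.

None of the tools just listed is needed here. Our main inputs are Poisson
summation, the evaluation of Gauss sums and the P\'olya--Vinogradov inequality.
We work in boxes, writing $M(X,Y)$ for the number of
$(\x,\y)\in\ZZ^4\times\ZZ^4$ with
\[F(\x;\y)=0,\qquad |\x|\le X,\qquad 0<|\y|\le Y,\qquad \Delta(\x)\ne\square.\]

\begin{theorem}\label{t:box}
Let $C=\tau_\infty\zeta(2)/\zeta(4)$ and let $\eta>0$. If $Z=\min(X,Y)$ is large
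enough in terms of $\eta$, then
\[|M(X,Y)-CX^3Y^2|\le X^3Y^2\{\eta+Z^{-1/30}\log(XY)\}.\]
\end{theorem}

Up to a small error, $M(X,Y)$ is the fourth moment of the real-valued sum
\[S(\alpha)=\sum_{0<|x|\le X}\;\sum_{0<|y|\le Y}e(\alpha xy^2).\]
The classical circle method has been applied to the cubic analogue of this sum by
Dehnert \cite{Deh}, for eight terms, and by Zhao \cite{Zhao}, for seven. Zhao
combines a pointwise bound with a moment of order one less, and we shall do the
same in \S\ref{s:large}. For four squares, however, the obvious estimates just
fail. Weyl's method gives $S\ll XY^{1/2+\ve}$ on the minor arcs. With the second
moment, or with the third moment supplied by \cite[Lemma~3.2]{Zhao}, this bounds
their contribution only by $O(X^3Y^{2+\ve})$.

Our main observation is that $|S|$ is majorised by a sum of the same shape as
$S$, because $x$ occurs linearly. The \emph{absolute} third moment is therefore
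controlled by the equation in three terms, which is easy to handle. This yields an
asymptotic formula as soon as $X$ is a little larger than $Y^{1/2}$. Poisson
summation works until $X$ is almost $Y^{2/3}$, so the two ranges overlap, and there
is no gap to be filled by a sharp upper bound. The overlap also removes the need
to evaluate an average of singular series. For small $X$ we merely show that the
count, divided by $Y^2$, hardly depends on $Y$, and we read off its value at
$Y=X^{5/3}$. Finally, since Theorem~\ref{t:box} loses only one logarithm, only a
bounded number of fibres must be examined individually.

Several ingredients come from earlier work. Our treatment of the complete sums in
\S\ref{ss:sums} follows \cite{HB} and \cite[\S4.2]{BHB}, and the count of zeros of
the dual form in \S\ref{ss:E} develops a divisibility remark in
\cite[\S4.5]{BHB}. The bounds in Lemma~\ref{l:23} are contained in
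\cite[Lemmas~2.4 and 2.5]{BHB}. We prove them directly, by the familiar device of
sorting solutions according to the roots of a quadratic congruence (compare
\cite[\S4]{Br}). The passage from boxes to the height is a simple form of the
hyperbola method, for which see Blomer and Br\"udern \cite{BB}. Full proofs of all
these steps are included.

The third moment is estimated in \S\ref{s:upper}. Large and small values of $X$
are treated in \S\ref{s:large} and \S\ref{s:small}. Theorem~\ref{t:box} is deduced
in \S\ref{s:combine}, and Theorem~\ref{t:main} in \S\ref{s:final}.

\section{Upper bounds}\label{s:upper}

We first fix some notation. We take $X,Y\ge1$, and in sums the variables $x$ and
$x_i$ always run over the non-zero integers in $[-X,X]$. We write $\|t\|$ for the
distance from $t$ to $\ZZ$, and $\|\cdot\|_4$ for the norm in $L^4(\RR/\ZZ)$. The
small number $\ve>0$ may change from line to line, and implied constants may
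depend on it. We make free use of the divisor bound $\tau(m)\ll m^\ve$ and of the
estimates
\begin{equation}\label{gcd}
\sum_{n\le L}(n,m)\le\tau(m)L,\qquad
\sum_{n\le L}\Big(\frac{(n,m)}{n}\Big)^{\nu}\le\tau(m)\sum_{k\le L}k^{-\nu},
\end{equation}
which follow on sorting $n$ by the greatest common divisor $(n,m)$.

Let $N_k(X,Y)=\int_0^1S(\alpha)^k\dd\alpha$. This is the number of solutions of
$x_1y_1^2+\dots+x_ky_k^2=0$ with $0<|x_i|\le X$ and $0<|y_i|\le Y$. The main
result of this section is the following.

\begin{lemma}\label{l:third}
We have
\[\int_0^1|S(\alpha)|^3\dd\alpha\ll(X^2Y+XY^2)Y^\ve\log 2X.\]
\end{lemma}

\subsection{Equations in fewer terms}

\begin{lemma}\label{l:cong}
For integers $a,b$ and $m\ge1$, the congruence $as^2+bt^2\equiv0\pmod m$ has
$O(m^\ve(a,m)^{1/2}(b,m)^{1/2})$ solutions $(s:t)\in\PP^1(\ZZ/m\ZZ)$.
\end{lemma}

\begin{proof}
Modulo a prime power every point has the form $(s:1)$ or $(1:t)$. By symmetry and
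the Chinese remainder theorem, it suffices to show that $as^2\equiv-b\pmod{p^k}$
has at most $4p^{(i+j)/2}$ roots, where $p^i=(a,p^k)$ and $p^j=(b,p^k)$. If $j=k$
then $p^{\lceil(k-i)/2\rceil}\mid s$, which is enough. If $j<k$ then $s=p^hu$
with $h=(j-i)/2$, and $u^2$ is a prescribed unit modulo $p^{k-j}$. Thus $s$ lies
in at most $4$ classes modulo $p^{k-j+h}$, which gives at most
$4p^{j-h}=4p^{(i+j)/2}$ roots.
\end{proof}

\begin{lemma}\label{l:23}
We have $N_2(X,Y)\ll XY^{1+\ve}$ and $N_3(X,Y)\ll X^2Y^{1+\ve}$.
\end{lemma}

\begin{proof}
We may suppose that the $y_i$ are positive, with $y_1$ the smallest. In the
binary equation $y_2/(y_1,y_2)$ divides $x_1$, and $x_1$ determines $x_2$. Hence
\[N_2(X,Y)\ll\sum_{y_1\le y_2\le Y}\frac{X(y_1,y_2)}{y_2}\ll XY^{1+\ve}.\]

For the ternary equation it is enough to count solutions with $(y_1,y_2,y_3)=1$,
since $\sum_d(Y/d)^{1+\ve}\ll Y^{1+\ve}$. Interchanging the indices $2$ and $3$ if
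necessary, we may assume that $g=(y_1,y_2)$ is at most $h=(y_1,y_3)$. Put
$m=y_3^2$. As $h$ is coprime to $y_2$ we have $h^2\mid x_2$, whence
\[g\le(x_2,m)^{1/2}.\]
As $g$ is coprime to $m$, the coprime integers $s=y_1/g$ and $t=y_2/g$ satisfy
\[x_1s^2+x_2t^2\equiv0\pmod m,\qquad 0<s\le y_3,\qquad 0<t\le Y.\]
Two such pairs with the same image in $\PP^1(\ZZ/m\ZZ)$ form, with the origin, a
triangle of area at least $m/2$. If the pairs with a given image are ordered by
slope, consecutive ones give non-overlapping triangles in a rectangle of area
$y_3Y$. So there are at most $1+2Y/y_3$ pairs with each image. A solution is
determined by $y_3,x_1,x_2,s,t$ and $g$. By Lemma~\ref{l:cong} and \eqref{gcd},
the number of solutions is therefore
\[\ll Y^\ve\sum_{y_3\le Y}\frac{Y}{y_3}\sum_{x_1,x_2}
(x_1,y_3^2)^{1/2}(x_2,y_3^2)\ll X^2Y^{1+\ve}.\qedhere\]
\end{proof}

We can now compare $M(X,Y)$ with $N_4(X,Y)$. The number of solutions of
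$F(\x;\y)=0$ with $0<|x_i|\le X$, $0<|\y|\le Y$ and some $y_i=0$ is
\begin{equation}\label{zero}
\ll XN_3(X,Y)+X^2N_2(X,Y)\ll X^3Y^{1+\ve}.
\end{equation}
If $r(n)$ counts representations as a sum of two squares, the classical bound
$\sum_{n\le L}r(n)^2\ll L\log2L$ gives
\begin{equation}\label{hua}
\int_0^1\Big|\sum_{|y|\le Y}e(\alpha xy^2)\Big|^4\dd\alpha\ll Y^2\log2Y
\end{equation}
uniformly in $x\ne0$. By H\"older's inequality, each of the $O(X^{2+\ve})$ vectors
$\x$ for which $\Delta(\x)$ is a non-zero square thus has $O(Y^2\log2Y)$ solutions
$\y$. Hence
\begin{equation}\label{MN}
M(X,Y)=N_4(X,Y)+O(X^3Y^{1+\ve}+X^{2+\ve}Y^2\log2Y).
\end{equation}

\subsection{Proof of Lemma \ref{l:third}}

Write $S(\alpha)=\sum_{0<|y|\le Y}D(\alpha y^2)$, where
\[D(t)=\sum_xe(xt)\ll\min(X,\|t\|^{-1}).\]
The Fej\'er kernel $K_L(t)=\sum_{|n|<L}(1-|n|/L)e(nt)$ is non-negative, and is
$\gg L$ when $\|t\|\le1/(2L)$. Taking $L\ge1$ to be the largest power of $2$ not
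exceeding $\min(X,1/(2\|t\|))$, we see that
\[|D(t)|\ll\sum_{1\le2^j\le X}K_{2^j}(t)=\sum_{|n|\le X}k(n)e(nt),\]
with coefficients $0\le k(n)\ll\log2X$. Since $S$ is real it follows that
\[\int_0^1|S|^3\dd\alpha\ll\sum_{0<|y|\le Y}\sum_{|n|\le X}k(n)
\int_0^1S(\alpha)^2e(\alpha ny^2)\dd\alpha.\]
The integrals on the right are non-negative. Separating the terms with $n=0$, we
obtain the bound $O(\{YN_2(X,Y)+N_3(X,Y)\}\log2X)$, and Lemma~\ref{l:23} completes
the proof. \qed

\section{An asymptotic formula using the third moment}\label{s:large}

In this section we prove the following result.

\begin{theorem}\label{t:large}
As $Y\to\infty$ we have, uniformly for $X$ with $Y\le2X^{5/3}$,
\[N_4(X,Y)=X^3Y^2\{C+o(1)+O(Y^{-1/11}\log2X)\}.\]
\end{theorem}

We may assume that $Y$ is large, so that $X\ge Y^{1/2}$. The major arcs consist of
the points $\alpha=a/q+\beta$ of $\RR/\ZZ$ with $(a,q)=1$, $q\le Y$ and
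$q|\beta|\le Y^{-3/2}$. They are disjoint. Put $v(t)=\int_{-X}^Xe(tu)\dd u$, and
define
\[S^*(\alpha)=\sum_{\substack{0<|y|\le Y\\ q\mid y^2}}v(\beta y^2)\]
on the major arcs, with $S^*(\alpha)=0$ elsewhere.

\begin{lemma}\label{l:point}
For all $\alpha$ we have $S(\alpha)=S^*(\alpha)+O(XY^{1/2+\ve})$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ lies on no major arc. Dirichlet's theorem gives a
reduced fraction $a/q$ with $|\alpha-a/q|\le q^{-2}$ and $Y<q\le Y^{3/2}$. By
Cauchy's inequality,
\[S(\alpha)^2\ll X^2Y+X\Big|\sum_x\sum_{\substack{h,z\ge1\\ h+z\le Y}}
e(\alpha xh(2z+h))\Big|.\]
We sum first over $z$ if $X\le Y$, and first over $x$ otherwise, and we put
$n=2|x|h$ or $n=h(2z+h)$ accordingly. With $U=\max(X,Y)$ and $L=2Y\min(X,Y)$, the
triple sum is
\[\ll Y^\ve\sum_{n\le L}\min(U,\|\alpha n\|^{-1})
\ll Y^\ve(L/q+1)(U+q\log 2q)\ll XY^{1+\ve}.\]
Here the middle step is the standard estimate from the proof of Weyl's inequality
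\cite[Lemma~3.1]{Dav}, and the last uses $LU=2XY^2$ and $Y<q\le XY$. This proves
the lemma for such $\alpha$.

Now let $\alpha=a/q+\beta$ lie on a major arc, and put $\lambda=q\beta$. Given
$1\le y\le Y$, let $m$ be an integer nearest to $\alpha y^2$ and let $b=ay^2-mq$.
Then
\[\alpha y^2-m=(b+\lambda y^2)/q,\qquad |b|\le q/2+Y^{1/2}\le Y.\]
Summing the geometric series shows that $D(t)=v(t)+O(1)$ for $|t|\le1/2$. So if
$b=0$ then $q\mid y^2$ and $D(\alpha y^2)=v(\beta y^2)+O(1)$. If $q\mid y^2$ but
$b\ne0$, then $|\beta y^2|\ge1/2$ and $v(\beta y^2)\ll1$. Hence
\[S(\alpha)-S^*(\alpha)\ll Y+\sum_{0<|b|\le Y}\;
\sum_{\substack{1\le y\le Y\\ ay^2\equiv b\bmod q}}
\min\Big(X,\frac{q}{|b+\lambda y^2|}\Big).\]
For each $b$, Lemma~\ref{l:cong} confines $y$ to $O(Y^\ve(b,q))$ classes modulo
$q$. Each class has at most $2Y/q$ members, so that those with
$|b+\lambda y^2|\ge|b|/2$ contribute $O(Y/|b|)$. The other members have
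$|\lambda|y^2>|b|/2$, which is possible only when $|b|<2Y^{1/2}$. For any two of
them, $y<y'$ say,
\[|\lambda|(y'^2-y^2)/q\ge2|\lambda|y>|b|/Y.\]
The corresponding numbers $(b+\lambda y^2)/q$ are thus $|b|/Y$-spaced, and they
contribute $O(X+Y|b|^{-1}\log Y)$. By \eqref{gcd} we conclude that
\[S(\alpha)-S^*(\alpha)\ll Y^{1+\ve}\sum_{b\le Y}\frac{(b,q)}{b}
+XY^\ve\sum_{b<2Y^{1/2}}(b,q)\ll XY^{1/2+\ve}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $\kappa$ be the multiplicative function with
$\kappa(p^j)=p^{\lceil j/2\rceil}$, so that $q\mid y^2$ if and only if
$\kappa(q)\mid y$. Since $v(t)\ll\min(X,|t|^{-1})$, on the major arcs we have
\begin{equation}\label{dom}
S^*(\alpha)\ll\frac1{\kappa(q)}\int_0^Y\min\Big(X,\frac1{|\beta|y^2}\Big)\dd y
\ll\frac{XY}{\kappa(q)}(1+XY^2|\beta|)^{-1/2}.
\end{equation}
As $q\mid\kappa(q)^2$ and $\kappa(q)\le q$, this gives
\[\int_0^1|S^*|^3\dd\alpha\ll X^2Y\sum_{q\le Y}\frac{q}{\kappa(q)^3}
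\le X^2Y\sum_{k\le Y}\frac{\tau(k^2)}{k}\ll X^2Y^{1+\ve}.\]
Now $S^4-S^{*4}\ll|S-S^*|(|S|^3+|S^*|^3)$. Since $X\gg Y^{3/5}$,
Lemmas~\ref{l:third} and \ref{l:point} show that
\[N_4(X,Y)-\int_0^1S^{*4}\dd\alpha\ll XY^{1/2+\ve}(X^2Y+XY^2)\log2X
\ll X^3Y^{2-1/11}\log2X.\]

On substituting $\beta=\theta/(XY^2)$ we find that
\[\frac1{X^3Y^2}\int_0^1S^{*4}\dd\alpha=\sum_{q\le Y}\varphi(q)
\int_{|\theta|\le XY^{1/2}/q}\bigg(\frac1Y
\sum_{\substack{0<|y|\le Y\\ \kappa(q)\mid y}}
\int_{-1}^1e\Big(\frac{\theta uy^2}{Y^2}\Big)\dd u\bigg)^4\dd\theta.\]
The bracket is a Riemann sum which does not involve $X$. As $Y\to\infty$ it tends
to $\Phi(\theta)/\kappa(q)$, where
$\Phi(\theta)=\int_{[-1,1]^2}e(\theta uz^2)\dd u\dd z$, and by \eqref{dom} it is
$O(\kappa(q)^{-1}(1+|\theta|)^{-1/2})$. In particular
$\tau_\infty=\int_\RR\Phi(\theta)^4\dd\theta$ converges absolutely, and it is
positive because $\Phi$ is real. Moreover
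\begin{equation}\label{series}
\sum_{q=1}^\infty\frac{\varphi(q)}{\kappa(q)^4}
=\prod_p\Big(1+\sum_{k\ge1}\frac{p^{2k}-p^{2k-2}}{p^{4k}}\Big)
=\prod_p(1+p^{-2})=\frac{\zeta(2)}{\zeta(4)}.
\end{equation}
The theorem follows by dominated convergence.
\end{proof}

\section{Counting points on quadrics, on average}\label{s:small}

Throughout this section $Y\ge X^{5/3}$. We fix a smooth function $w:\RR\to[0,1]$
which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$, and we allow implied
constants to depend on it. Put
\[f_x(\alpha)=\sum_{y\in\ZZ}w(y/Y)e(\alpha xy^2),\qquad f=\sum_xf_x,\qquad
N_w(X,Y)=\int_0^1f(\alpha)^4\dd\alpha.\]
We shall prove two results. The second requires no uniformity in $X$, and much
more is known (see \cite{HB} and \cite{Com}), but it costs only a few extra lines.

\begin{theorem}\label{t:small}
There is a quantity $\mathfrak{A}(X)$, depending only on $X$ and $w$, such that
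\[N_w(X,Y)=\mathfrak{A}(X)Y^2+O(X^{3-1/25}Y^2\log2Y).\]
\end{theorem}

\begin{lemma}\label{l:fixed}
For fixed $X$ we have $M(X,Y)\ll_XY^2(\log2Y)^{3/4}$.
\end{lemma}

\subsection{Preliminaries}

We dissect $\RR/\ZZ$ into the Farey arcs $\mathfrak{F}(q,a)$ of order
$Q=\lfloor X^{1/2}Y\rfloor$. Writing $\alpha=a/q+\beta$, each arc contains the
interval $|\beta|<1/(2qQ)$ and lies within $|\beta|\le1/(qQ)$. Poisson summation
gives
\[f_x(a/q+\beta)=\frac Yq\sum_{c\in\ZZ}G_q(ax,c)\,I(\beta xY^2,cY/q),\]
where
\[G_q(b,c)=\sum_{y\bmod q}e\Big(\frac{by^2+cy}{q}\Big),\qquad
I(s,t)=\int_\RR w(y)e(sy^2-ty)\dd y.\]
On $\mathfrak{F}(q,a)$ we write $f_x=f_x^*+E_x$, where $f_x^*$ is the term $c=0$,
and we put $f^*=\sum_xf_x^*$ and $E=\sum_xE_x$. For each $q$ and $a$ the formulae
for $f^*$ and $E$ make sense for all real $\beta$. Their values are real, since
conjugation replaces $(x,c)$ by $(-x,-c)$.

The second derivative test gives $I(s,t)\ll(1+|s|)^{-1/2}$. We claim that if
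$c\ne0$, $q\le Q$ and $|\beta|\le1/(qQ)$, then
\begin{equation}\label{I}
I(\beta xY^2,cY/q)\ll(q/Y)^{1/2}\omega(c),\qquad
\omega(c)=|c|^{-1/2}(1+|c|X^{-1/2})^{-1}.
\end{equation}
Call the two arguments $s$ and $t$. If $|t|<8|s|$ then $I\ll|t|^{-1/2}$ and
$|c|\le16X^{1/2}$, which suffices. If $|t|\ge8|s|$ then two integrations by parts
give $I\ll\min(1,t^{-2})\ll|t|^{-1/2}(1+|t|)^{-1}$, which suffices because
$|t|\ge|c|X^{-1/2}$.

\subsection{The complete sums}\label{ss:sums}

Squaring out shows that $|G_q(b,c)|^2\le2q(b,q)$, and the shift
$y\mapsto y+q/(b,q)$ shows that $G_q(b,c)=0$ unless $(b,q)\mid c$. Thus, for
$(a,q)=1$,
\begin{equation}\label{G}
|G_q(ax,c)|^2\le2q\,(x,c,q).
\end{equation}
We define
\[U_q(\x,\cc)=\sumstar_{a\bmod q}\;\prod_{i=1}^4G_q(ax_i,c_i),\]
where the star means that $(a,q)=1$. This is multiplicative in $q$, by the Chinese
remainder theorem, and \eqref{G} gives
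\begin{equation}\label{U1}
|U_q(\x,\cc)|\le4q^3\prod_i(x_i,c_i,q)^{1/2}.
\end{equation}
When $(q,2b)=1$, Gauss' evaluation states that
$G_q(b,c)=\delta_q(\frac bq)q^{1/2}e(-\overline{4b}c^2/q)$ with
$\delta_q\in\{1,i\}$. Write $\Delta=\Delta(\x)$, and let $F^*$ be the integer
$\Delta\sum_ic_i^2/x_i$. It follows that
\begin{equation}\label{U2}
U_q(\x,\cc)=\Big(\frac\Delta q\Big)q^2\sumstar_{a\bmod q}e(aF^*/q)
\qquad\text{if }(q,2\Delta)=1.
\end{equation}
We write $r\mid n^\infty$ if every prime factor of $r$ divides $n$. For fixed
$\nu>0$ and $n\ne0$,
\begin{equation}\label{rankin}
\sum_{r\mid n^\infty}r^{-\nu}=\prod_{p\mid n}(1-p^{-\nu})^{-1}\ll|n|^\ve.
\end{equation}

\begin{lemma}\label{l:generic}
If $F^*\ne0$ then
\[\sum_{q\le Q}q^{-3}|U_q(\x,\cc)|\ll(Q|\cc|)^\ve\prod_i(x_i,c_i)^{1/2}.\]
\end{lemma}

\begin{proof}
Write $q=ru$ with $r\mid(2\Delta F^*)^\infty$ and $(u,2\Delta F^*)=1$. For the
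modulus $u$ the Ramanujan sum in \eqref{U2} is $\mu(u)$, so that
$\sum_{u\le Q}u^{-3}|U_u|\ll\log2Q$. Since $X\ll Q$, there are $O((Q|\cc|)^\ve)$
values of $r\le Q$ by \eqref{rankin}. We apply \eqref{U1} to each of them.
\end{proof}

For $\cc=\0$ we put $g_\x(q)=q^{-4}U_q(\x,\0)$, and we let $\sigma(\x)$ be the
largest square-full divisor of $\Delta(\x)$.

\begin{lemma}\label{l:tail}
We have $\sum_{q\le Q}|g_\x(q)|\ll X^\ve\sigma(\x)^{3/8}\log2Y$. If
$\Delta\ne\square$ then, for any $R>0$,
\[\sum_{R<q\le Q}g_\x(q)\ll X^\ve\sigma(\x)^{3/8}(X^2/R)^{1/3}.\]
\end{lemma}

\begin{proof}
Suppose that a prime divides the $x_i$ to the exponents
$e_1\le e_2\le e_3\le e_4$, in some order. Then $e_1+e_2+e_3$ is at most $3/4$ of
its exponent in $\sigma(\x)$. Hence $\prod_i(x_i,r)\le r\sigma(\x)^{3/4}$ for every
$r$, and \eqref{U1} gives $|g_\x(r)|\le4r^{-1/2}\sigma(\x)^{3/8}$.

Now write $q=ru$ with $r\mid(2\Delta)^\infty$ and $(u,2\Delta)=1$. By \eqref{U2}
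we have $g_\x(u)=\chi(u)\varphi(u)/u^2$, where $\chi=(\frac{4\Delta}{\cdot})$ is a
character modulo $4|\Delta|$. The first claim follows from \eqref{rankin}. For the
second we note that
\[\sum_{R<q\le Q}g_\x(q)=\sum_{r\mid(2\Delta)^\infty}g_\x(r)
\sum_{d\ge1}\frac{\mu(d)\chi(d)}{d^2}\sum_{R/(rd)<n\le Q/(rd)}\frac{\chi(n)}n.\]
When $\Delta\ne\square$ the character $\chi$ is non-principal, and the
P\'olya--Vinogradov inequality gives
$\sum_{n\le t}\chi(n)\ll\min(t,X^{2+\ve})\le t^{2/3}X^{2/3+\ve}$ for all $t>0$. By
partial summation the innermost sum is $O(X^{2/3+\ve}(rd/R)^{1/3})$. The sum over
$d$ then converges, and \eqref{rankin} with $\nu=1/6$ handles the sum over $r$.
\end{proof}

\subsection{The non-zero frequencies}\label{ss:E}

\begin{lemma}\label{l:E}
We have $\|E\|_4^4\ll X^{17/6+\ve}Y^2$.
\end{lemma}

\begin{proof}
Since $E^4\ge0$ we may enlarge each arc to $|\beta|\le1/(qQ)$, a range which is
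independent of $a$. We expand the fourth power, sum over $a$, and then apply
\eqref{I}. This gives
\[\|E\|_4^4\ll\frac{Y^2}{Q}\sum_\x\sum_{\cc\in(\ZZ_{\ne0})^4}
\prod_i\omega(c_i)\sum_{q\le Q}q^{-3}|U_q(\x,\cc)|.\]
Put $W(x,c)=(x,c)^{1/2}|c|^\ve\omega(c)$ for $c\ne0$, and note that
$W(x,c)\ll X^\ve$. Using Lemma~\ref{l:generic} when $F^*\ne0$, and \eqref{U1}
otherwise, we obtain
\begin{equation}\label{E}
\|E\|_4^4\ll Y^2(Q^{\ve-1}\Sigma^4+\Sigma_0),\qquad
\Sigma=\sum_{x,c}W(x,c),\qquad\Sigma_0=\sum_{F^*=0}\prod_iW(x_i,c_i).
\end{equation}

We sort the pairs $x,c$ according to the denominator $n\le X$ of $c^2/x$ in lowest
terms. Thus $|x|=nd$, where $d=(x,c^2)$. If $h=(x,c)$ then $h\mid d$ and
$d\mid h^2$. Hence $h\le X/n$, and $n$ and $h$ leave at most $2\tau(h^2)$ choices
for $x$. Comparison with an integral shows that
$\sum_{h\mid c}|c|^\ve\omega(c)\ll X^{1/4+\ve}/h$. The pairs with denominator $n$
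therefore have total weight
\begin{equation}\label{weight}
\sum W(x,c)\ll X^{1/4+\ve}\sum_{h\le X/n}h^{-1/2}\ll X^{1/4+\ve}(X/n)^{1/2}.
\end{equation}
Summing over $n$ gives $\Sigma\ll X^{5/4+\ve}$.

If $F^*=0$ then the four fractions $c_i^2/x_i$ have sum zero. A prime dividing one
of their denominators $n_i$ must divide another, so that $n_1n_2n_3n_4$ is
square-full. The first three pairs $x_i,c_i$ determine the reduced fraction
$c_4^2/x_4=m/n_4$. Then $|x_4|=dn_4$ and $c_4^2=d|m|$ for some $d\le X/n_4$. As
$d|m|$ is a non-zero square, there are $O((X/n_4)^{1/2})$ choices for the fourth
pair. Applying \eqref{weight} to the other three, we find that
\[\Sigma_0\ll X^{3/4+\ve}\sum_{n_1,\dots,n_4}\prod_i(X/n_i)^{1/2}
\ll X^{11/4+\ve}\sum_{\substack{k\le X^4\\ k\text{ square-full}}}k^{-1/2}
\ll X^{11/4+\ve}.\]
Since $Q\gg X^{13/6}$, the lemma follows from \eqref{E}.
\end{proof}

\subsection{The zero frequency}

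Let $J(\x)=\int_\RR\prod_iI(\gamma x_i,0)\dd\gamma$. The integrand is
$O(\min(1,|\Delta|^{-1/2}\gamma^{-2}))$. Hence $J(\x)\ll|\Delta|^{-1/4}$, and the
range $|\gamma|\ge Y^2/(2qQ)$ contributes $O(|\Delta|^{-1/2}qQ/Y^2)$ in absolute
value. Substituting $\beta=\gamma/Y^2$ and using \eqref{G}, we obtain
\begin{equation}\label{arc}
\sumstar_{a\bmod q}\int_{\mathfrak{F}(q,a)}\prod_if_{x_i}^*\dd\alpha
=Y^2g_\x(q)J(\x)+O\bigg(Q\prod_i\frac{(x_i,q)^{1/2}}{|x_i|^{1/2}}\bigg).
\end{equation}
There is no error term if $\beta$ is integrated over all of $\RR$.

\begin{proof}[Proof of Theorem \ref{t:small}]
Put
\[A(q)=\sum_\x g_\x(q)J(\x),\qquad R=X^{17/8},\qquad
\mathfrak{A}(X)=\sum_{q\le R}A(q).\]
These do not depend on $Y$, and every integer $q\le R$ satisfies $q\le Q$. Let
$P(q)$ be the contribution to $\|f^*\|_4^4$ from the arcs with denominator $q$. We
sum \eqref{arc} over $\x$. Since $f^{*4}\ge0$ for all real $\beta$, this and
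\eqref{gcd} give
\begin{equation}\label{P}
0\le P(q)\le Y^2A(q),\qquad P(q)=Y^2A(q)+O(QX^2q^\ve).
\end{equation}
With $k$ running over the square-full numbers, we have
\[\sum_\x\frac{\sigma(\x)^{3/8}}{|\Delta(\x)|^{1/4}}
\ll X^\ve\sum_kk^{3/8}\sum_{\substack{n\le X^4\\ k\mid n}}n^{-1/4}
\ll X^{3+\ve}\sum_kk^{-5/8}\ll X^{3+\ve}.\]
Each term on the left is at most $X^{1/2}$, so that those with $\Delta=\square$
contribute $O(X^{5/2+\ve})$. Lemma~\ref{l:tail} therefore yields
\[\sum_{q\le Q}A(q)\ll X^{3+\ve}\log2Y,\qquad
\sum_{R<q\le Q}A(q)\ll X^{3-1/24+\ve}+X^{5/2+\ve}\log2Y.\]
The first bound shows that $\|f^*\|_4^4\ll X^{3+\ve}Y^2\log2Y$. Next we use the
inequalities in \eqref{P} for $q>R$, and the asymptotic formula for $q\le R$.
Since $Y\ge X^{5/3}$ we have $QX^2R\le X^{3-1/24}Y^2$, and so
\[\|f^*\|_4^4=\mathfrak{A}(X)Y^2+O(X^{3-1/24+\ve}Y^2\log2Y).\]
Finally, H\"older's inequality and Lemma~\ref{l:E} give
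\[N_w(X,Y)-\|f^*\|_4^4\ll\|E\|_4\|f^*\|_4^3+\|E\|_4^4
\ll X^{3-1/24+\ve}Y^2\log2Y.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:fixed}]
Here implied constants may depend on $X$. Fix $\x$ with $\Delta\ne\square$. The
number of solutions with $|\y|\le Y$ is at most
$\int_0^1\prod_if_{x_i}\dd\alpha$. Summing \eqref{arc} over $q\le Q$, and using
Lemma~\ref{l:tail} with $R=1/2$, we find that
$\int_0^1\prod_if^*_{x_i}\dd\alpha\ll Y^2$. By \eqref{I} and \eqref{G} we have
$E_x\ll Y^{1/2}$ everywhere, while $\|f_x\|_4^4\ll Y^2\log2Y$ by orthogonality and
\eqref{hua}. H\"older's inequality now shows that the two integrals differ by
$O(Y^2(\log2Y)^{3/4})$.
\end{proof}

\section{Combining the two ranges}\label{s:combine}

We now prove Theorem~\ref{t:box}. Let $0<\eta<1$, and let $Z=\min(X,Y)$ be large
in terms of $\eta$. It suffices to show that
\begin{equation}\label{goal}
N_4(X,Y)=X^3Y^2\{C+O(\eta)+O_\eta(Z^{-1/25}\log(XY))\},
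\end{equation}
where the first implied constant is absolute. The theorem then follows from
\eqref{MN}, on replacing $\eta$ by a small multiple of itself.

When $Y\le2X^{5/3}$, the formula \eqref{goal} follows from Theorem~\ref{t:large}.
Suppose then that $Y>2X^{5/3}$, so that $Z=X$. We choose $w$ as in
\S\ref{s:small}, depending only on $\eta$ and supported in $[-1-\eta,1+\eta]$. The
quantity $N_w$ counts solutions with non-negative weights. The solutions with
$\y=\0$ number $O(X^4)$, so for any $Y'\ge X^{5/3}$ we see from \eqref{zero} that
\begin{equation}\label{sandwich}
N_4(X,Y')\le N_w(X,Y')\le N_4(X,(1+\eta)Y')+O(X^3Y'^{3/2}).
\end{equation}

We first take $Y'=X^{5/3}$. Theorem~\ref{t:large} applies to both ends of
\eqref{sandwich}, and shows that $N_w(X,Y')=X^3Y'^2\{C+O(\eta)\}$.
Theorem~\ref{t:small} applies as well, and comparing the two results gives
\[\mathfrak{A}(X)=X^3\{C+O(\eta)\}.\]
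Since $\mathfrak{A}(X)$ does not depend on $Y'$, Theorem~\ref{t:small} now shows
that
\[N_w(X,Y')=X^3Y'^2\{C+O(\eta)+O_\eta(X^{-1/25}\log Y')\}\]
for every $Y'\ge X^{5/3}$. Inserting this into \eqref{sandwich}, with $Y'=Y$ and
with $Y'=Y/(1+\eta)$, gives the upper and lower bounds in \eqref{goal}. \qed

\section{From boxes to the height}\label{s:final}

\subsection{The hyperbola}

Let $\widetilde N(B)$ be the number of $(\x,\y)\in\ZZ^4\times\ZZ^4$, not
necessarily primitive, with $F(\x;\y)=0$, $\y\ne\0$, $\Delta(\x)\ne\square$ and
$|\x|^3|\y|^2\le B$.

\begin{lemma}\label{l:hyp}
We have $\widetilde N(B)\sim CB\log B$ as $B\to\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and put
\[\Psi(B)=\sum_{j\in\ZZ}M(X_j,Y_j),\qquad X_j=\lambda^{j/3},\qquad
Y_j=(B/\lambda^j)^{1/2}.\]
The terms vanish except for the $\log B/\log\lambda+O(1)$ indices with
$X_j,Y_j\ge1$. Let $\eta>0$, and let $K$ be large in terms of $\eta$. There are
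$O_{K,\lambda}(1)$ of these indices with $\min(X_j,Y_j)<K$. If $X_j<K$ the term is
$O_K(B(\log B)^{3/4})$, by Lemma~\ref{l:fixed}. If $Y_j<K$ it is $O_K(B)$, since
each non-zero $\y$ admits $O(X_j^3)$ vectors $\x$. To the remaining terms we apply
Theorem~\ref{t:box}, noting that the numbers $\min(X_j,Y_j)^{-1/30}$ have sum
$O_\lambda(K^{-1/30})$. Hence
\[\limsup_{B\to\infty}\Big|\frac{\Psi(B)}{B\log B}-\frac{C}{\log\lambda}\Big|
\ll_\lambda\eta+K^{-1/30}.\]
Letting $K\to\infty$ and then $\eta\to0$, we deduce that
$\Psi(B)\sim CB\log B/\log\lambda$.

The difference $\Psi(B)-\Psi(B/\lambda)$ counts the solutions with
$|\x|^3\le\lambda^j$, where $j$ is determined by
$B/\lambda<\lambda^j|\y|^2\le B$. It therefore lies between
$\widetilde N(B/\lambda)$ and $\widetilde N(B)$, so that
\[\Psi(B)-\Psi(B/\lambda)\le\widetilde N(B)\le\Psi(\lambda B)-\Psi(B).\]
Thus every limit point of $\widetilde N(B)/(B\log B)$ lies between
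$C(1-\lambda^{-1})/\log\lambda$ and $C(\lambda-1)/\log\lambda$. The lemma follows
on letting $\lambda\to1$.
\end{proof}

\subsection{Conclusion}

The condition $\Delta(\x)\ne\square$ is unchanged when $\x$ is scaled, and each
rational point is represented by four pairs of primitive vectors. By M\"obius
inversion, Lemma~\ref{l:hyp} and dominated convergence,
\[N(\Omega,B)=\frac14\sum_{d,k\ge1}\mu(d)\mu(k)
\widetilde N\Big(\frac{B}{d^3k^2}\Big)
\sim\frac{CB\log B}{4\zeta(3)\zeta(2)}
=\frac{\tau_\infty}{4\zeta(3)\zeta(4)}B\log B.\]

To identify the constant we use, as in \cite{BHB}, Schindler's description
\cite[\S3]{Sch} of Peyre's constant for a biprojective hypersurface. For $V$ it
reads
\[\frac{\tau_\infty}{4\zeta(2)\zeta(3)}\prod_p\lim_{t\to\infty}p^{-7t}
\#\{(\x,\y)\bmod p^t:F(\x;\y)\equiv0\bmod p^t\}.\]
If $(a,q)=1$ then the mean of $e(auz^2/q)$ over all $u,z$ modulo $q$ is
$1/\kappa(q)$. By orthogonality the expression under the limit is therefore
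$\sum_{j=0}^t\varphi(p^j)\kappa(p^j)^{-4}$, and by \eqref{series} the product over
$p$ is $\zeta(2)/\zeta(4)$. Hence Peyre's constant equals $c$, and
Theorem~\ref{t:main} is proved.

\begin{thebibliography}{99}

\bibitem{BB}
V.~Blomer and J.~Br\"udern, Counting in hyperbolic spikes: the diophantine
analysis of multihomogeneous diagonal equations. \emph{J.\ reine angew.\ Math.}
\textbf{737} (2018), 255--300.

\bibitem{BBH}
D.~Bonolis, T.~Browning and Z.~Huang, Density of rational points on some quadric
bundle threefolds. \emph{Math.\ Ann.} \textbf{390} (2024), 4123--4207.

\bibitem{Br}
T.D.~Browning, The Manin conjecture in dimension 2. arXiv:0704.1217.

\bibitem{quad}
T.D.~Browning and D.R.~Heath-Brown, Counting rational points on quadric surfaces.
\emph{Discrete Analysis} (2018), arXiv:1801.00979.

\bibitem{BHB}
T.D.~Browning and D.R.~Heath-Brown, Density of rational points on a quadric bundle
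in $\PP^3\times\PP^3$. \emph{Duke Math.\ J.} \textbf{169} (2020), 3099--3165.
Numbering as in arXiv:1805.10715.

\bibitem{BV}
T.~Browning and M.~Verzobio, Towards linear growth for biprojective hypersurfaces
of small dimension. arXiv:2610.13163.

\bibitem{Com}
F.~Comtat, A uniform estimate for the density of rational points on quadrics.
arXiv:1807.00707.

\bibitem{Dav}
H.~Davenport, \emph{Analytic methods for Diophantine equations and Diophantine
inequalities}. 2nd ed., Cambridge Univ.\ Press, 2005.

\bibitem{Deh}
F.~Dehnert, \emph{The distribution of rational points on some projective
varieties}. Doctoral thesis, G\"ottingen, 2019.

\bibitem{FMT}
J.~Franke, Y.I.~Manin and Y.~Tschinkel, Rational points of bounded height on Fano
varieties. \emph{Invent.\ Math.} \textbf{95} (1989), 421--435.

\bibitem{HB}
D.R.~Heath-Brown, A new form of the circle method, and its application to
quadratic forms. \emph{J.\ reine angew.\ Math.} \textbf{481} (1996), 149--206.

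\bibitem{Pey}
E.~Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math.\ J.} \textbf{79} (1995), 101--218.

\bibitem{Sch}
D.~Schindler, Manin's conjecture for certain biprojective hypersurfaces.
\emph{J.\ reine angew.\ Math.} \textbf{714} (2016), 209--250.

\bibitem{Wang}
X.~Wang, Density of rational points on diagonal bidegree $(1,2)$ hypersurface in
$\PP^{s-1}\times\PP^{s-1}$. arXiv:2302.00746.

\bibitem{Zhao}
X.~Zhao, Points of bounded height on a diagonal cubic bundle with seven terms.
arXiv:2612.27014.

\end{thebibliography}

\end{document}
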